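\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathcal T}
\newcommand{\Lw}{\mathcal L_{\omega_1\omega}}
\newcommand{\bSigma}{\boldsymbol\Sigma}
\newcommand{\bPi}{\boldsymbol\Pi}

\begin{document}

\title{Turbulence and the isomorphism groupoids\\ of countable model theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The countable models of an $\Lw$ theory form a Borel groupoid, from which the theory can be recovered up to bi-interpretability.
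We determine which Polish groupoids arise in this way.
An open quasi-Polish groupoid is Borel equivalent to the groupoid of models of a theory if and only if its isotropy groups are non-Archimedean and no turbulent orbit equivalence relation is Borel reducible to its connectedness relation.
For Polish group actions with non-Archimedean stabilizers, this extends Hjorth's turbulence dichotomy to orbit equivalence relations that are not Borel, and it upgrades every classification by countable structures to a Borel equivalence of groupoids.
We also prove that bi-interpretability of theories is a universal $\bSigma^1_2$ equivalence relation, as are Borel isomorphism and Borel bireducibility of countable Borel equivalence relations.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

A countable theory $\T$ in the infinitary logic $\Lw$ has a standard Borel groupoid $\Mod(\T)$ of countable models and isomorphisms.
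Two parts of this groupoid have long been studied separately: the isomorphism relation, through Borel reducibility \cite{FS}, \cite{Gao}, and the automorphism groups of the individual models, which are the non-Archimedean Polish groups.
The groupoid as a whole is a complete invariant.
Building on the representation theorems of Joyal--Tierney \cite{JT} and Moerdijk \cite{Moe}, and extending results on single structures \cite{AZ}, \cite{HMM}, Chen \cite{C19}, \cite{C23} showed that two theories are bi-interpretable exactly when their groupoids are Borel equivalent.

This places countable model theory inside the larger subject of Polish groups, their actions, and Polish groupoids.
We address two questions raised by the correspondence.
How can one recognize that a given Polish groupoid comes from a theory?
And how difficult is it to tell theories apart?

\subsection{Recognizing groupoids of models}

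In \cite[\S11]{C23}, the groupoids of models are characterized, up to equivalence, as the open quasi-Polish groupoids whose identity morphisms have neighborhood bases of open subgroupoids.
This condition refers to a topology, and it is not invariant under Borel equivalence.
To apply it to an action of, say, the unitary group, one must search through all topologies on all equivalent groupoids.
That paper closes by asking for a characterization in terms of the Borel structure.

Two obstructions are evident.
The isotropy groups must be non-Archimedean.
Also, the connectedness relation (``there is a morphism from $x$ to $y$'') cannot lie above a turbulent action, by Hjorth's theorem \cite{Hj00}.
Our main result says that among Polish groupoids there are no other obstructions.

\begin{theorem}[see Theorem~\ref{thm:groupoid}]
\label{intro:groupoid}
For an open quasi-Polish groupoid $G$, the following are equivalent:
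\begin{enumerate}[label=(\roman*)]
\item $G$ is Borel equivalent to $\Mod(\T)$ for some countable $\Lw$ theory $\T$.
\item Every isotropy group of $G$ is non-Archimedean, and the connectedness relation of $G$ is classifiable by countable structures.
\item Every isotropy group of $G$ is non-Archimedean, and no turbulent orbit equivalence relation is Borel reducible to the connectedness relation of $G$.
\end{enumerate}
\end{theorem}

In (ii) and (iii), the isotropy groups are examined one at a time, with no uniformity, and no compatibility between them and the connectedness relation is required.
In particular, the classification in (ii) is an arbitrary Borel reduction, which need not act on morphisms at all.
The theorem replaces it with a functor that is bijective on each set of morphisms and whose essential image is an axiomatizable class.

For group actions, the result takes the following sharper form.

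\begin{theorem}[see Theorem~\ref{thm:main}]
\label{intro:dichotomy}
Let $\Gamma$ be a Polish group and $X$ be a Polish $\Gamma$-space all of whose stabilizers are non-Archimedean.
Then exactly one of the following holds:
\begin{enumerate}[label=(\Roman*)]
\item After refining the Polish topology of $X$, the action groupoid $\Gamma \ltimes X$ is isomorphic, as a topological groupoid, to the isomorphism groupoid of an \'etale structure over $X$, and is Borel equivalent to $\Mod(\T)$ for some countable theory $\T$.
\item There is a continuous equivariant injection of a turbulent Polish $\Gamma$-space into $X$.
\end{enumerate}
\end{theorem}

Hjorth \cite{Hj02} proved that a \emph{Borel} orbit equivalence relation is either classifiable by countable structures or satisfies (II).
That hypothesis excludes many of the groupoids of interest here, such as those of graphs, linear orders, and abelian $p$-groups.
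Theorem~\ref{intro:dichotomy} makes no assumption on the complexity of the orbit equivalence relation.
Corollary~\ref{cor:relative} gives a common generalization of the two results, in which the stabilizers are only non-Archimedean modulo a Borel family of closed normal subgroups.

The proof passes through a combinatorial condition that we call \emph{confinement}.
A set $B \subseteq X$ is confined if every sequence of sufficiently small group elements that moves a point around inside $B$ has small product, however long the sequence is.
Countable Borel covers by confined sets yield (I).
If there are no such covers, then an argument with the Gandy--Harrington topology gives a Polish space in which every confined set is meager.
On a comeager part of this space the orbit equivalence relation is Borel, so Hjorth's dichotomy applies there.
The main step is to show that a classification by countable structures, together with non-Archimedean stabilizers, always produces a nonmeager confined set.

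Theorem~\ref{intro:groupoid} presupposes that $G$ has some Polish realization.
It therefore answers the question of \cite{C23} within that class, and not for all standard Borel groupoids.
Proposition~\ref{prop:no-obstruction} shows that this assumption cannot be traded for a further definable list of forbidden subgroupoids.

\subsection{Telling theories apart}

Two countable \emph{structures} are $\Lw$ bi-interpretable iff their automorphism groups are topologically isomorphic \cite{HMM}.
This is an analytic equivalence relation, recently shown to be universal analytic \cite{DDSWY}.
For \emph{theories}, the evident upper bound is one level higher, and we show that it is attained.

\begin{theorem}[see Theorem~\ref{thm:quasiorder} and Corollary~\ref{cor:universal}]
\label{intro:universal}
Each of the following is a universal $\bSigma^1_2$ equivalence relation under Borel reducibility:
\begin{enumerate}[label=(\alph*)]
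\item $\Lw$ bi-interpretability of countable theories;
\item Borel isomorphism of countable Borel equivalence relations;
\item Borel bireducibility of countable Borel equivalence relations.
\end{enumerate}
Moreover, Borel reducibility of countable Borel equivalence relations is a universal $\bSigma^1_2$ quasi-order.
\end{theorem}

\subsection{Connections to other work}

For a groupoid with one object, Theorem~\ref{intro:groupoid} is the classical description of the automorphism groups of countable structures.
For a free action, it follows from \cite{Hj02}.
Lupini \cite{Lup} began the systematic comparison of functorial and ordinary Borel reducibility for Polish groupoids, and showed that they differ in general.
We use the theorem of Chen \cite{C25} that open quasi-Polish groupoids are Borel equivalent to Polish group actions.

The closest precedent for confinement is in the work of Greb\'ik.
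For actions of tsi groups with Borel orbit equivalence relation, he characterized classifiability by countable structures through covers by sets containing no long paths made of small steps \cite{Gr21}, using a variant of the $\mathbb G_0$ dichotomy \cite{KST}.
He also showed that essentially countable orbit equivalence relations are $\sigma$-lacunary \cite{Gr20}, of which Proposition~\ref{prop:generic} is an analog.
Our condition constrains the group element carried by a path, where his constrains its endpoints.
This is what allows the isotropy to be recovered, and what keeps the condition coanalytic when the orbit equivalence relation is not Borel.

Adams and Kechris \cite{AK} proved that the relations in (b) and (c) of Theorem~\ref{intro:universal} are $\bSigma^1_2$-complete as sets of pairs, by combining superrigidity with the failure of Borel uniformization.
Gao \cite{Gao02} used their technique to reduce every \emph{analytic} equivalence relation to (c).
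We keep their superrigid family and their link with uniformization.
The additional ingredient is a way to make uniformization problems compose, using Harrison's pseudo-hierarchies \cite{Har}.

\section{Preliminaries on groupoids and actions}
\label{sec:prelim}

\begin{definition}
Let $G$ be a standard Borel groupoid.
Its \defn{connectedness relation} $E_G$ holds between two objects if there is a morphism between them.
Its \defn{isotropy groups} are the automorphism groups of its objects.
Two such groupoids are \defn{Borel equivalent} if there are Borel functors in both directions whose composites are Borel naturally isomorphic to the identities.

We call a standard Borel group \defn{non-Archimedean} if it is Borel isomorphic to a closed subgroup of $S_\infty$.
For a Polish group, this is equivalent to having a neighborhood basis of open subgroups, since Borel homomorphisms between Polish groups are continuous.
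A topological groupoid is \defn{open} if its source map is open, and \defn{non-Archimedean} if each identity morphism has a neighborhood basis of open subgroupoids.

For a countable theory $\T$, we let $\Mod(\T)$ be the groupoid of models of $\T$ on initial segments of $\N$ (including $\N$).
An equivalence relation is \defn{classifiable by countable structures} if it is Borel reducible to isomorphism of structures on $\N$ in some countable language.
\end{definition}

Throughout, $\Gamma$ is a Polish group.
An \defn{identity neighborhood} is a symmetric open set containing $1 \in \Gamma$.
A Polish (respectively, standard Borel) $\Gamma$-space $X$ carries a continuous (respectively, Borel) action.
We write $\Gamma_x$ for the stabilizer of $x$, and $E^X_\Gamma$ for the orbit equivalence relation.
The \defn{action groupoid} $\Gamma \ltimes X$ has a morphism $(\gamma,x) : x \to \gamma x$ for each $(\gamma,x) \in \Gamma \times X$.
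If $X$ is a Polish $\Gamma$-space, it is an open Polish groupoid in the product topology.

We will use the following four results.

\begin{theorem}[Chen {\cite[\S\S10--11]{C23}}]
\label{thm:chen}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Every open non-Archimedean quasi-Polish groupoid is topologically isomorphic to the isomorphism groupoid of an \'etale structure over its space of objects, and is Borel equivalent to $\Mod(\T)$ for some countable $\Lw$ theory $\T$.
\item Two countable $\Lw$ theories are $\Lw$ bi-interpretable iff their groupoids of models are Borel equivalent.
\end{enumerate}
\end{theorem}

A \defn{Borel-overt fiberwise Polish groupoid} is a standard Borel groupoid with a Polish topology on each fiber of the source map, subject to two conditions.
Right translations must be homeomorphisms between fibers.
There must also be countably many Borel sets of morphisms, each with Borel image under the source map, whose traces on each fiber form a basis.

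\begin{theorem}[Chen {\cite[Theorem~1.4, Corollary~1.6]{C25}}]
\label{thm:action}
Every open quasi-Polish groupoid, and every Borel-overt fiberwise Polish groupoid, is Borel equivalent to the action groupoid of a Polish group action.
\end{theorem}

A set $B \subseteq X$ is \defn{orbitwise open} if $\{\gamma \mid \gamma x \in B\}$ is open for every $x \in X$.

\begin{theorem}[Becker--Kechris {\cite[\S5, 7.1.2]{BK}}; see also {\cite[1.0.1]{C22}}]
\label{thm:bk}
Let $X$ be a standard Borel $\Gamma$-space.
\begin{enumerate}[label=(\alph*)]
\item Given countably many orbitwise open Borel subsets of $X$, there is a compatible Polish topology on $X$ in which they are open and the action is continuous.
\item $E^X_\Gamma$ is Borel iff $x \mapsto \Gamma_x$ is a Borel map into the Effros space of closed subsets of $\Gamma$.
\end{enumerate}
\end{theorem}

If $X$ is already a Polish $\Gamma$-space, then by including a basis among the given sets in (a), we may take the new topology to be finer than the old one.

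A Polish $\Gamma$-space is \defn{turbulent} if all its orbits are dense and meager and all its local orbits are somewhere dense.
We need only the following two facts about this notion.

\begin{theorem}[Hjorth {\cite[Ch.~3]{Hj00}}, {\cite[Theorem~1.1]{Hj02}}]
\label{thm:hjorth}
Let $X$ be a Polish $\Gamma$-space.
\begin{enumerate}[label=(\alph*)]
\item If $X$ is turbulent, then there is no Baire measurable reduction of $E^X_\Gamma$ to isomorphism of countable structures.
\item If $E^X_\Gamma$ is Borel and is not classifiable by countable structures, then some turbulent Polish $\Gamma$-space admits a continuous equivariant injection into $X$.
\end{enumerate}
\end{theorem}

We freely use the Kuratowski--Ulam theorem, and the fact that the quantifiers ``for comeagerly many'' and ``for nonmeagerly many'' preserve Borel sets and analytic sets \cite[8.41, 16.1, 29.22]{Kec}.
By the Jankov--von Neumann theorem, analytic relations have $C$-measurable uniformizations.
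Such maps are closed under composition and are Baire measurable \cite[18.1, \S29.D]{Kec}.

\section{Confined sets}
\label{sec:confined}

\begin{definition}
Let $X$ be a $\Gamma$-space, $B \subseteq X$, and $V, W$ be identity neighborhoods.
A \defn{$(B,V)$-path} consists of points $x_0, \dotsc, x_n \in B$ and \defn{steps} $\gamma_1, \dotsc, \gamma_n \in V$ with $x_i = \gamma_i x_{i-1}$.
Its \defn{product} is $\gamma_n \dotsm \gamma_1$.

We say that $B$ is \defn{$(V,W)$-confined} if the product of every $(B,V)$-path lies in $W$, and \defn{$W$-confined} if this holds for some $V$.
A standard Borel $\Gamma$-space is \defn{$\sigma$-confined} if for every identity neighborhood $W$, it is a countable union of Borel $W$-confined sets.
\end{definition}

Confinement is preserved by shrinking $B$ or $V$ and by enlarging $W$.

\begin{example}
A single point is $\sigma$-confined iff $\Gamma$ is non-Archimedean, and in that case every $\Gamma$-space is $\sigma$-confined.
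But connected groups also have $\sigma$-confined actions.
For an irrational flow on the torus, a path with short steps inside a small open square never leaves one short line segment, so its product is small.
\end{example}

\begin{lemma}
\label{lem:thicken}
Let $B$ be $(V,W)$-confined.
\begin{enumerate}[label=(\alph*)]
\item For $g \in \Gamma$, the set $gB$ is $(gVg^{-1}, gWg^{-1})$-confined.
\item If $U$ is an identity neighborhood with $U^3 \subseteq V$, then $UB$ is $(U, UWU)$-confined.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), translate paths by $g$.
For (b), take a $(UB,U)$-path with points $u_i x_i$, where $u_i \in U$ and $x_i \in B$, and with steps $\gamma_i$.
The points $x_i$ form a $(B,V)$-path with steps $u_i^{-1} \gamma_i u_{i-1}$.
Hence $u_n^{-1} \gamma_n \dotsm \gamma_1 u_0 \in W$.
\end{proof}

\begin{proposition}
\label{prop:realize}
Let $X$ be a $\sigma$-confined Polish $\Gamma$-space.
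Then $X$ has a finer Polish topology in which the action is continuous and $\Gamma \ltimes X$ is non-Archimedean.
\end{proposition}
\begin{proof}
We first make the confined sets orbitwise open.
Given $W$, choose an identity neighborhood $W_0$ with $W_0^5 \subseteq W$, and write $X = \bigcup_i B_i$ with $B_i$ Borel and $(V_i,W_0)$-confined.
Choose identity neighborhoods $U_i \subseteq W_0$ with $U_i^3 \subseteq V_i$, and a countable dense set $D \subseteq W_0$.
For $g \in D$, consider the Vaught transform
\[
C_{i,g} := \{x \in X \mid \gamma^{-1} x \in B_i \text{ for nonmeagerly many } \gamma \in gU_i\}.
\]
This set is Borel.
It is contained in $gU_iB_i$, so it is $W$-confined by Lemma~\ref{lem:thicken}, since $gU_iW_0U_ig^{-1} \subseteq W_0^5$.
It is also orbitwise open.
Indeed, if $x \in C_{i,g}$, then $\gamma^{-1}x \in B_i$ for comeagerly many $\gamma$ in some nonempty open $O \subseteq gU_i$; and $\delta x \in C_{i,g}$ whenever $\delta O$ meets $gU_i$.

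The sets $C_{i,g}$ cover $X$.
For given $x$, there is an $i$ such that $\{\gamma \in W_0 \mid \gamma^{-1} x \in B_i\}$ is nonmeager, and the countably many sets $gU_i$, for $g \in D$, cover $W_0$.

Do this for each $W$ in a countable basis of identity neighborhoods, and use Theorem~\ref{thm:bk}(a) to make all the resulting sets open.
In the new topology, every point has a $W$-confined open neighborhood for every $W$.

Now let $W \times A$ be a basic neighborhood of the identity morphism $(1,x)$.
Choose an open set $B$ with $x \in B \subseteq A$ that is $(V,W)$-confined for some $V$, and put
\[
H := \{(\gamma,y) \mid \gamma \text{ is the product of a $(B,V)$-path starting at } y\}.
\]
Paths can be concatenated and reversed, so $H$ is a subgroupoid, and $(1,x) \in H \subseteq W \times A$.
To see that $H$ is open, let $(\gamma,y) \in H$ be witnessed by steps $\gamma_1, \dotsc, \gamma_n$.
We may assume $n \ge 1$ by appending the step $1$.
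If $(\gamma',y')$ is close enough to $(\gamma,y)$, then the steps $\gamma_1, \dotsc, \gamma_{n-1}, \gamma'(\gamma_{n-1} \dotsm \gamma_1)^{-1}$ give a $(B,V)$-path starting at $y'$, because $B$ and $V$ are open.
\end{proof}

Next we show that a failure of $\sigma$-confinement is always witnessed by Baire category.
Recall that the \defn{Gandy--Harrington topology} on a recursively presented Polish space is generated by its lightface $\Sigma^1_1$ sets.
It is a Baire topology, and every nonempty $\Sigma^1_1$ set contains a nonempty $\Sigma^1_1$ set that is Polish in this topology; see \cite[\S1.8, Appendix~A]{Gao}.
Coordinate projections between such spaces are continuous and open, since they preserve $\Sigma^1_1$ sets under both image and preimage.
So preimages of meager sets under coordinate projections are meager.

\begin{proposition}
\label{prop:gh}
Let $X$ be a Polish $\Gamma$-space and $W$ be an identity neighborhood.
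Exactly one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $X$ is a countable union of Borel $W$-confined sets.
\item There is a continuous map $\pi : Z \to X$ from a nonempty Polish space such that $\pi^{-1}(B)$ is meager for every analytic $W$-confined set $B$.
\end{enumerate}
\end{proposition}
\begin{proof}
The alternatives are incompatible by the Baire category theorem.
Suppose (a) fails, and fix a basis $(V_k)_k$ of identity neighborhoods.
Work relative to a real for which $\Gamma$ and $X$ are recursively presented and the group operations, the action, $W$, and the sequence $(V_k)_k$ are $\Delta^1_1$.

The property ``$A$ is $(V_k,W)$-confined'' is $\Pi^1_1$ on $\Sigma^1_1$, uniformly in $k$.
By the effective first reflection theorem (cf.\ \cite[35.10]{Kec}), every $\Sigma^1_1$ $W$-confined set is therefore contained in a $\Delta^1_1$ $W$-confined set.
Let $N$ be the union of all $\Delta^1_1$ $W$-confined sets.
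By the usual coding of $\Delta^1_1$ sets, $N$ is $\Pi^1_1$; and $N \ne X$ because (a) fails.
Choose a nonempty $\Sigma^1_1$ set $Z \subseteq X \setminus N$ that is Polish in the Gandy--Harrington topology, and let $\pi$ be the inclusion.
No nonempty $\Sigma^1_1$ subset of $Z$ is $W$-confined.

Suppose that $B$ is analytic and $(V_k,W)$-confined, and that $B \cap Z$ is nonmeager in $Z$.
As $B \cap Z$ has the Baire property in $Z$, it is comeager in some nonempty $\Sigma^1_1$ set $A \subseteq Z$.
Since $A$ is not $(V_k,W)$-confined, there is an $n$ for which the $\Sigma^1_1$ set
\[
P := \{(x_0, \dotsc, x_n, \gamma_1, \dotsc, \gamma_n) \mid \text{this is an $(A,V_k)$-path with product outside } W\}
\]
is nonempty.
In the Gandy--Harrington topology of $X^{n+1} \times \Gamma^n$, the set $P$ is open, while for each $i$ the set of tuples with $x_i \in A \setminus B$ is meager.
So some element of $P$ is a $(B,V_k)$-path, which is a contradiction.
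\end{proof}

\section{Generic confinement}
\label{sec:generic}

We now show that the two evident necessary conditions produce nonmeager confined sets.
The classification is used to keep a path close to its starting point \emph{within the orbit}.
The product of the path is then controlled by the stabilizer of that point.

\begin{proposition}
\label{prop:generic}
Let $X$ be a standard Borel $\Gamma$-space with non-Archimedean stabilizers, such that $E^X_\Gamma$ is classifiable by countable structures.
Let $\pi : Z \to X$ be a Borel map from a nonempty Polish space.
Then for every identity neighborhood $W$, there is an analytic $W$-confined set whose $\pi$-preimage is nonmeager.
\end{proposition}
\begin{proof}
Let $f$ be a Borel reduction of $E^X_\Gamma$ to the orbit equivalence relation of the logic action of $S_\infty$ on a space of structures.
Choose an identity neighborhood $W_0$ with $W_0^4 \subseteq W$, and put
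\[
Y := W_0 \times Z, \qquad p : Y \to X, \quad p(g,z) := g\pi(z).
\]
Call a subset of $Y$ \emph{large} if it has the Baire property and is nonmeager.
We will shrink $Y$ to a large set three times.
Below, $V$ and $V_0$ range over a fixed countable basis of identity neighborhoods.

\medskip
\noindent\emph{Step 1: a common modulus for the stabilizers.}
For each $V_0$, the set of $x$ such that $\Gamma_x \cap V_0$ generates a subgroup contained in $W_0$ is coanalytic.
These sets cover $X$, as the stabilizers are non-Archimedean.
So there are a large $Y_0 \subseteq Y$ and a $V_0$ such that
\begin{equation}
\label{eq:stab}
\langle \Gamma_x \cap V_0 \rangle \subseteq W_0 \qquad \text{for all } x \in p(Y_0).
\end{equation}
Fix an identity neighborhood $W_1 \subseteq W_0$ with $W_1^3 \subseteq V_0$.

\medskip
\noindent\emph{Step 2: points with close invariants are close in their orbit.}
We find a large $Y_1 \subseteq Y_0$ and an open subgroup $P \le S_\infty$ such that
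\begin{equation}
\label{eq:inverse}
x, x' \in p(Y_1) \text{ and } f(x') \in P \cdot f(x) \implies x' \in W_1 x.
\end{equation}
By Jankov--von Neumann uniformization, there are $C$-measurable maps
\[
r : S_\infty \cdot f(X) \to X, \qquad t : E^X_\Gamma \to \Gamma
\]
with $f(r(m)) \cong m$ and $t(x,x')x = x'$.
As $f$ is a reduction, $r(s \cdot f(x))$ lies in the orbit of $x$ for every $s \in S_\infty$.
So $h(x,s) := t(x, r(s \cdot f(x)))$ is defined and $C$-measurable, and it satisfies
\[
h(x,s)\,x = r(s \cdot f(x)).
\]

Cover $\Gamma$ by countably many open sets $O$ with $O^{-1}O \subseteq W_1$.
For one of them, the set $\{(y,s) \in Y_0 \times S_\infty \mid h(p(y),s) \in O\}$ is nonmeager.
It has the Baire property, so it is comeager in some $U \times s_0P$, where $U \subseteq Y$ is nonempty open and $P$ is an open subgroup.
By Kuratowski--Ulam, the set
\[
Y_1 := \{y \in U \cap Y_0 \mid h(p(y),s) \in O \text{ for comeagerly many } s \in s_0P\}
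\]
is comeager in $U$, hence large.

Let $x, x' \in p(Y_1)$ and $f(x') = c \cdot f(x)$ with $c \in P$.
Since $s \mapsto sc$ is a homeomorphism of $s_0P$, there is an $s \in s_0P$ for which both $h(x',s)$ and $h(x,sc)$ lie in $O$.
Then
\[
h(x',s)\,x' = r(s \cdot f(x')) = r(sc \cdot f(x)) = h(x,sc)\,x,
\]
whence $x' \in O^{-1}Ox \subseteq W_1x$.
This proves \eqref{eq:inverse}.

\medskip
\noindent\emph{Step 3: small steps change the invariants only slightly.}
This step is a form of Hjorth's orbit continuity lemma \cite[Ch.~3]{Hj00}.
Write $x \sim x'$ if $f(x') \in P \cdot f(x)$.
This is an analytic equivalence relation.
It has countably many classes in each $\Gamma$-orbit, since $P$ has countable index.
We find a large $Y_2 \subseteq Y_1$ and a $V \subseteq W_1$ such that
\begin{equation}
\label{eq:forward}
x, x' \in p(Y_2) \text{ and } x' \in Vx \implies x \sim x'.
\end{equation}
For each $V$, consider the analytic set
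\[
C_V := \{x \in X \mid \gamma x \sim x \text{ for comeagerly many } \gamma \in V^2\}.
\]
Fix $x \in X$.
The $\sim$-classes pull back along $\gamma \mapsto \gamma x$ to a countable partition of $\Gamma$ into analytic sets $D_j$.
Choose open sets $O_j$ such that $D_j \mathbin{\triangle} O_j$ is meager.
Then $\bigcup_j (D_j \cap O_j)$ is comeager.
If $\delta \in D_j \cap O_j$, then $\delta x \in C_V$ for every $V$ with $V^2\delta \subseteq O_j$.
By Kuratowski--Ulam, it follows that $\bigcup_{V \subseteq W_1} p^{-1}(C_V)$ is comeager in $Y$.
Hence $Y_2 := Y_1 \cap p^{-1}(C_V)$ is large for some $V \subseteq W_1$.

Suppose $x, x' \in C_V$ and $x' = vx$ with $v \in V$.
Both $V$ and $Vv$ are open subsets of $V^2$.
So for comeagerly many $\gamma \in V$ we have $x' \sim \gamma x' = \gamma v x \sim x$.
This proves \eqref{eq:forward}.

\medskip
\noindent\emph{Step 4: confinement.}
Choose a nonmeager $G_\delta$ set $Y_3 \subseteq Y_2$, and let $B := p(Y_3)$, an analytic set.
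Take a $(B,V)$-path with points $x_0, \dotsc, x_n$ and steps $\gamma_1, \dotsc, \gamma_n$.
By \eqref{eq:forward} and the transitivity of $\sim$, we have $x_i \sim x_0$ for every $i$.
So by \eqref{eq:inverse} we can write $x_i = w_ix_0$ with $w_i \in W_1$, taking $w_0 = 1$.
Then
\[
k_i := w_i^{-1} \gamma_i w_{i-1} \in \Gamma_{x_0} \cap W_1^3 \subseteq \Gamma_{x_0} \cap V_0,
\]
and \eqref{eq:stab} gives
\[
\gamma_n \dotsm \gamma_1 = w_n k_n \dotsm k_1 \in W_1W_0 \subseteq W_0^2.
\]
Thus $B$ is $(V,W_0^2)$-confined.

By Kuratowski--Ulam, there is a $g \in W_0$ such that $\{z \mid (g,z) \in Y_3\}$ is nonmeager.
This set is contained in $\pi^{-1}(g^{-1}B)$.
And $g^{-1}B$ is $W$-confined by Lemma~\ref{lem:thicken}(a), since $g^{-1}W_0^2g \subseteq W_0^4 \subseteq W$.
\end{proof}

To bring in Hjorth's dichotomy, we need to know that orbit equivalence relations are generically Borel along any map.
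This is a variant of the decomposition theorem of Becker--Kechris \cite[\S7.3]{BK}; we include a proof.

\begin{lemma}
\label{lem:borel}
Let $X$ be a Polish $\Gamma$-space and $\pi : Z \to X$ be a continuous map from a Polish space.
There is an invariant Borel set $X' \subseteq X$ such that $\pi^{-1}(X')$ is comeager and $E^{X'}_\Gamma$ is Borel.
\end{lemma}
\begin{proof}
Fix a complete compatible metric on $\Gamma$, and let $O, O'$ range over a countable basis of nonempty open sets.
Put $S_O := \{x \mid \Gamma_x \cap O \ne \emptyset\}$, an analytic set.
We will twice use that for closed $K \subseteq \Gamma$, the relation ``$K$ meets $\gamma O \gamma^{-1}$'' is Borel in $(K,\gamma)$.
This follows from the existence of Borel dense selectors on the Effros space \cite[12.13]{Kec}.

Choose a dense $G_\delta$ set $Z' \subseteq Z$ on which every $\pi^{-1}(S_O)$ is relatively Borel.
Then $z \mapsto \Gamma_{\pi(z)}$ is Borel on $Z'$.
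Let $A := \Gamma \cdot \pi(Z')$.
The set
\[
A \setminus S_O = \{\gamma\pi(z) \mid \gamma \in \Gamma,\ z \in Z',\ \Gamma_{\pi(z)} \cap \gamma^{-1}O\gamma = \emptyset\}
\]
is analytic.
By Lusin separation, there is a Borel set $D_O \supseteq S_O$ with $D_O \cap A = S_O \cap A$.

Let $X''$ be the set of $x$ such that for every $O$ with $x \in D_O$:
\begin{itemize}
\item $x$ is in the closure of $Ox$; and
\item there are $O'$ of arbitrarily small diameter with $\overline{O'} \subseteq O$ and $x \in D_{O'}$.
\end{itemize}
The first condition can be tested on a countable dense subset of $O$, so $X''$ is Borel.
Clearly $A \subseteq X''$.
If $x \in X'' \cap D_O$, then the second condition gives a nested sequence $O_n$, shrinking to a point $\gamma \in O$, with $x \in D_{O_n}$.
The first condition and continuity of the action then give $\gamma x = x$.
So $X'' \cap S_O = X'' \cap D_O$, which shows that $x \mapsto \Gamma_x$ is Borel on $X''$.

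Finally, let $X' := \{x \mid \gamma x \in X'' \text{ for comeagerly many } \gamma\}$.
This is an invariant Borel set, and it contains $A$ because $A$ is invariant.
A point $x \in X'$ lies in $S_O$ iff for nonmeagerly many $\gamma$, we have that $\gamma x \in X''$ and $\Gamma_{\gamma x}$ meets $\gamma O \gamma^{-1}$.
Hence $x \mapsto \Gamma_x$ is Borel on $X'$, and Theorem~\ref{thm:bk}(b) applies.
\end{proof}

\section{The dichotomy theorem}
\label{sec:dichotomy}

\begin{theorem}
\label{thm:main}
For a Polish $\Gamma$-space $X$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $X$ is $\sigma$-confined.
\item $X$ has a finer Polish topology in which the action is continuous and $\Gamma \ltimes X$ is non-Archimedean.
\item $\Gamma \ltimes X$ is Borel equivalent to $\Mod(\T)$ for some countable $\Lw$ theory $\T$.
\item All stabilizers are non-Archimedean, and $E^X_\Gamma$ is classifiable by countable structures.
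\item All stabilizers are non-Archimedean, and no turbulent Polish $\Gamma$-space admits a continuous equivariant injection into $X$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i)$\implies$(ii) is Proposition~\ref{prop:realize}, and (ii)$\implies$(iii) is Theorem~\ref{thm:chen}(a).
A Borel equivalence reduces connectedness relations and restricts to Borel isomorphisms of isotropy groups, so (iii)$\implies$(iv).
An equivariant injection is a reduction of orbit equivalence relations, so (iv)$\implies$(v) by Theorem~\ref{thm:hjorth}(a).

Assume (v), and suppose that (i) fails for the identity neighborhood $W$.
Take $\pi : Z \to X$ as in Proposition~\ref{prop:gh}(b), and then $X' \subseteq X$ as in Lemma~\ref{lem:borel}.
By Theorem~\ref{thm:bk}(a), $X'$ is a Polish $\Gamma$-space in a topology finer than the one inherited from $X$.
By (v), no turbulent $\Gamma$-space injects continuously and equivariantly into it.
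So $E^{X'}_\Gamma$ is classifiable by countable structures, by Theorem~\ref{thm:hjorth}(b).

Choose a dense $G_\delta$ set $Z' \subseteq \pi^{-1}(X')$, and apply Proposition~\ref{prop:generic} to the Borel map $\pi|Z' : Z' \to X'$.
We obtain an analytic $W$-confined set whose preimage is nonmeager in $Z'$, hence in $Z$.
This contradicts the choice of $\pi$.
\end{proof}

Together with Theorem~\ref{thm:chen}(a), this proves Theorem~\ref{intro:dichotomy}.
Note that (iv)$\implies$(i) follows directly from Propositions~\ref{prop:gh} and~\ref{prop:generic}.
So the passage from a classification to an equivalence of groupoids does not depend on Hjorth's dichotomy.

\begin{theorem}
\label{thm:groupoid}
Let $G$ be a standard Borel groupoid that is Borel equivalent to the action groupoid of a Polish group action; for instance, an open quasi-Polish groupoid or a Borel-overt fiberwise Polish groupoid.
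Then conditions (i)--(iii) of Theorem~\ref{intro:groupoid} are equivalent for $G$.
\end{theorem}
\begin{proof}
The two instances are covered by Theorem~\ref{thm:action}.
All three conditions are invariant under Borel equivalence.
So by Theorem~\ref{thm:bk}(a), we may assume that $G = \Gamma \ltimes X$ for a Polish $\Gamma$-space $X$.
Conditions (i) and (ii) are then (iii) and (iv) of Theorem~\ref{thm:main}.
Condition (iii) follows from (ii) by Theorem~\ref{thm:hjorth}(a), and it implies (v) of Theorem~\ref{thm:main}.
\end{proof}

One often wants a classification that sees automorphisms only modulo some that are regarded as trivial, such as the approximately inner automorphisms of an operator algebra.
The theorem applies to this situation as well, provided that the trivial automorphisms vary in a Borel way.

\begin{corollary}
\label{cor:relative}
Let $X$ be a standard Borel $\Gamma$-space.
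Let $x \mapsto N_x$ be a Borel map into the closed subgroups of $\Gamma$, such that $N_x \le \Gamma_x$, $N_{\gamma x} = \gamma N_x \gamma^{-1}$, and each $\Gamma_x/N_x$ is non-Archimedean.
Then exactly one of the following holds:
\begin{enumerate}[label=(\Roman*)]
\item There are a countable theory $\T$ and a full, essentially surjective Borel functor $\Gamma \ltimes X \to \Mod(\T)$ whose kernel on each $\Gamma_x$ is $N_x$.
\item Some turbulent orbit equivalence relation is Borel reducible to $E^X_\Gamma$.
\end{enumerate}
\end{corollary}
\begin{proof}
A full functor is a reduction of connectedness relations, so (I) excludes (II).

Let $G$ be the groupoid with objects $X$ and a morphism $(\gamma N_x, x) : x \to \gamma x$ for each left coset of $N_x$.
Let $d$ be a Borel selector on the nonempty closed subsets of $\Gamma$.
The morphisms of $G$ are the pairs $(F,x)$ with $F = d(F)N_x$, so they form a standard Borel space.
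The groupoid operations can be computed from the representatives $d(F)$, so they are Borel.

The source fiber over $x$ is the Polish space $\Gamma/N_x$.
Right translation by $(\gamma N_x, x)$ is the homeomorphism $\delta N_{\gamma x} \mapsto \delta\gamma N_x$.
For $O$ in a countable basis of nonempty open subsets of $\Gamma$, the Borel sets $\{(F,x) \mid F \cap O \ne \emptyset\}$ give a basis in each fiber and project onto $X$.
Thus $G$ is a Borel-overt fiberwise Polish groupoid.
Its connectedness relation is $E^X_\Gamma$ and its isotropy groups are the $\Gamma_x/N_x$.
If (II) fails, Theorem~\ref{thm:groupoid} gives a Borel equivalence $G \to \Mod(\T)$, which we compose with the quotient functor $\Gamma \ltimes X \to G$.
\end{proof}

By Theorem~\ref{thm:bk}(b), the choice $N_x = \Gamma_x$ is available exactly when $E^X_\Gamma$ is Borel, which is the setting of \cite{Hj02}.
The choice $N_x = 1$ is the setting of Theorem~\ref{thm:main}.

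\begin{remark}
\label{rmk:effective}
Since Theorem~\ref{thm:hjorth}(a) applies to Baire measurable maps, the reduction in Theorem~\ref{thm:main}(iv) may equally be taken $C$-measurable.
Also, the proof of Proposition~\ref{prop:gh} shows that if $X$ is $\sigma$-confined, then the confined sets can be chosen $\Delta^1_1$ in a code for the action.
So the conditions of Theorem~\ref{thm:main} are $\Pi^1_1$ in such a code.
\end{remark}

\begin{remark}
We do not know whether, for arbitrary stabilizers, an orbit equivalence relation that is classifiable by countable structures must be classifiable by a Borel functor.
Corollary~\ref{cor:relative} gives a positive answer whenever a family $(N_x)_x$ as above exists.
\end{remark}

\section{Jump hierarchies and bi-interpretability}
\label{sec:biint}

We turn to Theorem~\ref{intro:universal}.
The plan is to represent a $\bSigma^1_2$ quasi-order by the existence of Borel maps between bundles over a fixed base, and then to make the base rigid by ergodic theory.

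\begin{definition}
Let $L$ be a linear order on $\N$ and $y \in 2^\N$.
A \defn{jump hierarchy along $L$ over $y$} is a sequence $H = (H_n)_{n \in \N}$ of subsets of $\N$ such that for all $n$,
\[
H_n = \bigl(y \oplus L \oplus \{\langle m,k \rangle \mid m <_L n,\ k \in H_m\}\bigr)',
\]
where $'$ denotes the Turing jump.
\end{definition}

This is an arithmetical condition on $(L,y,H)$.
If $L$ is a well-order, then there is a unique such $H$ for each $y$, and $H$ is a Borel function of $y$.
The following converse goes back to Harrison \cite{Har}.

\begin{lemma}
\label{lem:harrison}
If some jump hierarchy $H$ along $L$ over $y$ is $\Delta^1_1(y \oplus L)$, then $L$ is a well-order.
\end{lemma}
\begin{proof}
Put $z := y \oplus L$.
Suppose that the ill-founded part $I$ of $L$ is nonempty; it has no least element.
Note that $z \le_T H_n$, and that $H_m' \le_T H_n$ whenever $m <_L n$.

We show by induction on $\alpha < \omega_1^z$ that $z^{(\alpha)} \le_T H_n$ for all $n \in I$.
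Given $n$, choose $m <_L m' <_L n$ in $I$, so that $H_m'' \le_T H_n$.
By the induction hypothesis, $H_m$ computes $z^{(\beta)}$ for every $\beta < \alpha$.
This settles the successor case.
For limit $\alpha$, recall that the iterated jumps of $z$ are uniformly $\Pi^0_2(z)$ singletons \cite[\S II.4]{Sac}.
So $H_m''$ can search for indices of these computations, and therefore computes $z^{(\alpha)}$.

Thus $H$ computes every $\Delta^1_1(z)$ set.
If $H$ were $\Delta^1_1(z)$, then it would compute its own jump.
\end{proof}

Fix a $\bSigma^1_2$ quasi-order $R$ on $2^\N$.
Choose a Borel map $(a,b,w) \mapsto L(a,b,w)$ from $(2^\N)^3$ to linear orders on $\N$ such that
\[
a \mathrel{R} b \iff \exists w\ (L(a,b,w) \text{ is a well-order}).
\]
A \defn{chain} is a finite sequence
\[
\xi = \bigl(y;\ c_0;\ (w_1,H^1,c_1), \dotsc, (w_n,H^n,c_n)\bigr), \qquad n \ge 0,
\]
where $y, c_i, w_i \in 2^\N$ and each $H^i$ is a jump hierarchy along $L(c_{i-1},c_i,w_i)$ over $y$.
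The chains form a standard Borel space $\Xi$.
Put $p(\xi) := (c_0,y)$, and let $\Xi_a$ be the set of chains with $c_n = a$.

\begin{lemma}
\label{lem:chains}
For $a, b \in 2^\N$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $a \mathrel{R} b$.
\item There is a Borel injection $j : \Xi_a \to \Xi_b$ with $p \circ j = p$.
\item There is a Borel map $s : 2^\N \to \Xi_b$ with $p(s(y)) = (a,y)$ for all $y$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i)$\implies$(ii), fix $w$ such that $L(a,b,w)$ is a well-order.
Let $j$ append the triple $(w,H,b)$ to a chain, where $H$ is the jump hierarchy along $L(a,b,w)$ over the $y$-coordinate of that chain.
For (ii)$\implies$(iii), apply $j$ to the chains $(y;a)$ of length zero.

For (iii)$\implies$(i), choose $y \in 2^\N$ such that $s$ is $\Delta^1_1(y)$.
Then the chain $s(y)$ is $\Delta^1_1(y)$, and its jump hierarchies are over this same $y$.
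By Lemma~\ref{lem:harrison}, each of its orders $L(c_{i-1},c_i,w_i)$ is a well-order.
Hence $a = c_0 \mathrel{R} c_1 \mathrel{R} \dotsb \mathrel{R} c_n = b$.
\end{proof}

We use superrigidity through the following statement.

\begin{theorem}[Adams--Kechris {\cite[\S4]{AK}}]
\label{thm:ak}
There are countable Borel equivalence relations $F_u$ on $2^\N$, and nonatomic $F_u$-invariant $F_u$-ergodic probability measures $\mu_u$, for $u \in 2^\N$, with the following properties.
The set $\{(u,t,t') \mid t \mathrel{F_u} t'\}$ and the map $u \mapsto \mu_u$ are Borel.
For $u \ne u'$, every Borel homomorphism from $F_u$ to $F_{u'}$ maps some $\mu_u$-conull set into a single class.
\end{theorem}

By a \defn{Borel family} $(E_a)_{a \in 2^\N}$ of equivalence relations, we mean the restrictions of one Borel equivalence relation $E$ to the fibers of an $E$-invariant Borel map into $2^\N$.

\begin{theorem}
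\label{thm:quasiorder}
For every $\bSigma^1_2$ quasi-order $R$ on $2^\N$, there is a Borel family $(E_a)_a$ of countable Borel equivalence relations such that the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $a \mathrel{R} b$.
\item $E_a$ is Borel isomorphic to the restriction of $E_b$ to an invariant Borel set.
\item $E_a$ is Borel reducible to $E_b$.
\end{enumerate}
\end{theorem}
\begin{proof}
Index the family of Theorem~\ref{thm:ak} by $u \in 2^\N \times 2^\N$.
Define $E$ on $\Xi \times 2^\N$ by
\[
(\xi,t) \mathrel{E} (\xi',t') \iff \xi = \xi' \text{ and } t \mathrel{F_{p(\xi)}} t',
\]
and let $E_a$ be its restriction to $\Xi_a \times 2^\N$.
If (i) holds, then $j \times \mathrm{id}$ witnesses (ii), where $j$ is given by Lemma~\ref{lem:chains}(ii).
Clearly (ii) implies (iii).

Let $\theta$ be a Borel reduction of $E_a$ to $E_b$, and write
\[
\theta((y;a),t) = (\eta(y,t), \rho(y,t)) \in \Xi_b \times 2^\N.
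\]
For fixed $y$, the map $\eta(y,\cdot)$ is $F_{(a,y)}$-invariant.
So it takes a constant value $s(y)$ on an invariant $\mu_{(a,y)}$-conull Borel set.
The graph of $s$ is Borel by \cite[17.25]{Kec}, so $s$ is Borel.

On this conull set, $\rho(y,\cdot)$ is a reduction of $F_{(a,y)}$ to $F_{p(s(y))}$.
Extend it by a constant to a homomorphism defined on all of $2^\N$.
If $p(s(y)) \ne (a,y)$, then Theorem~\ref{thm:ak} would force a single $F_{(a,y)}$-class to be conull, which is impossible for a nonatomic measure.
So $p(s(y)) = (a,y)$ for all $y$, and $a \mathrel{R} b$ by Lemma~\ref{lem:chains}.
\end{proof}

For definiteness, we code theories by countable $\Pi_2$ axiomatizations in a fixed relational language with infinitely many symbols of each arity, unused symbols being declared empty.
These codes form a standard Borel space, and by Morleyization they represent all countable $\Lw$ theories up to bi-interpretability.
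Equivalence relations are given by Borel codes as usual.

\begin{corollary}
\label{cor:universal}
Bi-interpretability of countable $\Lw$ theories, and Borel isomorphism and Borel bireducibility of countable Borel equivalence relations, are $\bSigma^1_2$ equivalence relations to which every $\bSigma^1_2$ equivalence relation on a Polish space is Borel reducible.
\end{corollary}
\begin{proof}
Each of the three relations asserts the existence of codes for finitely many Borel maps satisfying a $\bPi^1_1$ condition; for the first, use Theorem~\ref{thm:chen}(b).
So they are $\bSigma^1_2$, as is Borel reducibility.

It suffices to reduce a $\bSigma^1_2$ equivalence relation $R$ on $2^\N$.
Take $E$ and $(E_a)_a$ from Theorem~\ref{thm:quasiorder}.
If $a \mathrel{R} b$, then (ii) of that theorem holds in both directions, so $E_a$ and $E_b$ are Borel isomorphic by the Schr\"oder--Bernstein argument.
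Otherwise they are not even Borel bireducible.
This handles the last two relations.

For the first, we use a version of the Scott sentence of $E$ from \cite{CK}.
Identify the domain of $E$ with a Borel set $S \subseteq 2^\N$, and choose Borel maps $g_i$ with $[x]_E = \{g_i(x) \mid i \in \N\}$ for all $x \in S$.
In a structure with unary predicates $U_0, U_1, \dotsc$, each element $v$ has a label $\ell(v) := (U_n(v))_n \in 2^\N$.
Let $\T$ say that the structure is nonempty, that $\ell$ is an injection into $S$, and that for each $v$ the image of $\ell$ is $\{g_i(\ell(v)) \mid i \in \N\}$.
This is expressible in $\Lw$, because Borel conditions on the labels of finitely many elements are quantifier-free definable.
The models of $\T$ are rigid and are, up to isomorphism, exactly the $E$-classes.
So $\Mod(\T)$ is Borel equivalent to $E$, regarded as a groupoid.

Each bit of the $E$-invariant parameter $a$ is expressed by a sentence.
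Morleyize $\T$ together with these sentences, and let $\T_a$ specify their truth values according to $a$.
Then $a \mapsto \T_a$ is Borel, and $\Mod(\T_a)$ is Borel equivalent to $E_a$.
Borel equivalence of the groupoids $E_a$ and $E_b$ follows from their Borel isomorphism and implies their bireducibility, so it holds iff $a \mathrel{R} b$.
By Theorem~\ref{thm:chen}(b), the same is true of bi-interpretability of $\T_a$ and $\T_b$.
\end{proof}

Finally, we return to the hypothesis of Theorem~\ref{thm:groupoid}.
The next proposition is a form of the theorem of \cite{AK} that Borel uniformizability is $\bSigma^1_2$-complete.

\begin{proposition}
\label{prop:no-obstruction}
For every $\bSigma^1_2$ set $A \subseteq 2^\N$, there is a Borel family $(K_a)_a$ of smooth equivalence relations such that $a \in A$ iff $K_a$ is Borel equivalent to $\Mod(\T)$ for some countable theory $\T$.
\end{proposition}
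\begin{proof}
Write $a \in A \iff \exists w\ (L(a,w) \text{ is a well-order})$, with $L(a,w)$ Borel in $(a,w)$.
Let $\Theta_a$ be the disjoint union of:
\begin{itemize}
\item the triples $(y,w,H)$ where $H$ is a jump hierarchy along $L(a,w)$ over $y$;
\item the quadruples $(y,L,H,d)$ where $H$ is a jump hierarchy along a linear order $L$ over $y$, and $d$ is an infinite descending sequence in $L$.
\end{itemize}
Let $q : \Theta_a \to 2^\N$ be the first coordinate, and let $K_a$ be the relation $q(\zeta) = q(\zeta')$.
The map $q$ is surjective.
Indeed, the set of orders carrying a jump hierarchy over a given $y$ is analytic and contains all well-orders, so it also contains an ill-founded order.

If $a \in A$, then $q$ has a Borel section, so $K_a$ is Borel equivalent to equality on $2^\N$, which is the groupoid of a propositional theory.
Conversely, suppose $K_a$ is Borel equivalent to $\Mod(\T)$.
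Then isomorphism of models of $\T$ is smooth, so it has a Borel transversal by Burgess's theorem \cite{Bur}.
Its image under the equivalence is a Borel transversal for $K_a$, which gives a Borel section $s$ of $q$.
Evaluate $s$ at a $y$ for which $s$ is $\Delta^1_1(y)$.
By Lemma~\ref{lem:harrison}, the order occurring in $s(y)$ is a well-order.
So $s(y)$ is a triple, and $a \in A$.
\end{proof}

\begin{remark}
The groupoids $K_a$ have trivial isotropy and are classifiable by countable structures, so Theorem~\ref{thm:groupoid} fails for general standard Borel groupoids.
More is true.
A criterion that forbids Borel embeddings from a $\bSigma^1_2$ class of groupoids is $\bPi^1_2$ in the codes, so by Proposition~\ref{prop:no-obstruction} no such criterion can characterize the groupoids of models, even among smooth equivalence relations.
Once a Polish group action is given, on the other hand, the question becomes $\Pi^1_1$ (Remark~\ref{rmk:effective}), and isotropy and turbulence decide it.
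\end{remark}

\begin{thebibliography}{DDSWY}

\bibitem[AK]{AK}
S.~Adams and A.~S. Kechris, \emph{Linear algebraic groups and countable Borel equivalence relations}, J. Amer. Math. Soc. \textbf{13} (2000), 909--943.

\bibitem[AZ]{AZ}
G.~Ahlbrandt and M.~Ziegler, \emph{Quasi finitely axiomatizable totally categorical theories}, Ann. Pure Appl. Logic \textbf{30} (1986), 63--82.

\bibitem[BK]{BK}
H.~Becker and A.~S. Kechris, \emph{The descriptive set theory of Polish group actions}, London Math. Soc. Lecture Note Ser. 232, Cambridge University Press, 1996.

\bibitem[Bur]{Bur}
J.~P. Burgess, \emph{A selection theorem for group actions}, Pacific J. Math. \textbf{80} (1979), 333--336.

\bibitem[C19]{C19}
R.~Chen, \emph{Borel functors, interpretations, and strong conceptual completeness for $\Lw$}, Trans. Amer. Math. Soc. \textbf{372} (2019), 8955--8983.

\bibitem[C22]{C22}
R.~Chen, \emph{Structural, point-free, non-Hausdorff topological realization of Borel groupoid actions}, arXiv:2209.06319.

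\bibitem[C23]{C23}
R.~Chen, \emph{\'Etale structures and the Joyal--Tierney representation theorem in countable model theory}, arXiv preprint, October 2023.

\bibitem[C25]{C25}
R.~Chen, \emph{Componentwise Polish groupoids and equivalence relations}, arXiv:2507.04138.

\bibitem[CK]{CK}
R.~Chen and A.~S. Kechris, \emph{Structurable equivalence relations}, Fund. Math. \textbf{242} (2018), 109--185.

\bibitem[DDSWY]{DDSWY}
X.~Dai, W.~Deng, Y.~Shi, T.~Wu, and Y.~Yang, \emph{Topological isomorphism of procountable groups is universal analytic}, arXiv:2609.20890.

\bibitem[FS]{FS}
H.~Friedman and L.~Stanley, \emph{A Borel reducibility theory for classes of countable structures}, J. Symbolic Logic \textbf{54} (1989), 894--914.

\bibitem[G02]{Gao02}
S.~Gao, \emph{Some applications of the Adams--Kechris technique}, Proc. Amer. Math. Soc. \textbf{130} (2002), 863--874.

\bibitem[G09]{Gao}
S.~Gao, \emph{Invariant descriptive set theory}, CRC Press, 2009.

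\bibitem[Gr20]{Gr20}
J.~Greb\'ik, \emph{$\sigma$-lacunary actions of Polish groups}, Proc. Amer. Math. Soc. \textbf{148} (2020).

\bibitem[Gr21]{Gr21}
J.~Greb\'ik, \emph{Borel equivalence relations induced by actions of tsi Polish groups}, arXiv preprint, 2021.

\bibitem[Har]{Har}
J.~Harrison, \emph{Recursive pseudo-well-orderings}, Trans. Amer. Math. Soc. \textbf{131} (1968), 526--543.

\bibitem[HMM]{HMM}
M.~Harrison-Trainor, R.~Miller, and A.~Montalb\'an, \emph{Borel functors and infinitary interpretations}, J. Symbolic Logic \textbf{83} (2018), 1434--1456.

\bibitem[Hj00]{Hj00}
G.~Hjorth, \emph{Classification and orbit equivalence relations}, Math. Surveys Monogr. 75, American Mathematical Society, 2000.

\bibitem[Hj02]{Hj02}
G.~Hjorth, \emph{A dichotomy theorem for turbulence}, J. Symbolic Logic \textbf{67} (2002), 1520--1540.

\bibitem[JT]{JT}
A.~Joyal and M.~Tierney, \emph{An extension of the Galois theory of Grothendieck}, Mem. Amer. Math. Soc. \textbf{51} (1984), no.~309.

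\bibitem[Kec]{Kec}
A.~S. Kechris, \emph{Classical descriptive set theory}, Grad. Texts in Math. 156, Springer, 1995.

\bibitem[KST]{KST}
A.~S. Kechris, S.~Solecki, and S.~Todorcevic, \emph{Borel chromatic numbers}, Adv. Math. \textbf{141} (1999), 1--44.

\bibitem[Lup]{Lup}
M.~Lupini, \emph{Polish groupoids and functorial complexity}, Trans. Amer. Math. Soc. \textbf{369} (2017), 6683--6723.

\bibitem[Moe]{Moe}
I.~Moerdijk, \emph{The classifying topos of a continuous groupoid. II}, Cahiers Topologie G\'eom. Diff\'erentielle Cat\'eg. \textbf{31} (1990), 137--168.

\bibitem[Sac]{Sac}
G.~E. Sacks, \emph{Higher recursion theory}, Perspectives in Mathematical Logic, Springer, 1990.

\end{thebibliography}

\end{document}
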